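\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{emp}[theorem]{}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\idealq}{\mathfrak{q}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
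\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Wild actions with prescribed linear part]
{Wild actions with prescribed linear part in positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, a finite group $G$ acts freely outside the origin of a
representation $V$ exactly when $\sum_{h\in H}h$ annihilates $V$ for each subgroup
$H\neq 1$. We show that in characteristic $p>0$ the same condition characterizes the
linear parts of the actions on $k[[u_1,\dots,u_n]]$ that are ramified precisely at the
origin, and likewise for regular local rings of mixed characteristic. This determines,
for every $p$ and $n$, the finite groups that admit such an action. The actions that we
construct in characteristic $p$ extend the moderately ramified $\ZZ/p\ZZ$-actions of
Lorenzini and Schr\"oer to arbitrary groups and linear parts, and their rings of
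invariants are quasi-Gorenstein when $\det V$ is trivial. We also prove that, for
actions ramified precisely at the origin in dimension two, every resolution graph that
occurs in characteristic $p$ occurs in mixed characteristic, for the same group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{introduction}

Let $G$ be a finite group acting on a complete regular local ring $A$ of dimension
$n\geq 2$, with algebraically closed residue field $k$. Suppose that the action is
\emph{ramified precisely at the origin}: it is trivial on $k$, and free on the complement
of the closed point. Then $\Spec A^G$ has an isolated singularity, whose local
fundamental group is $G$. The first question in the classification of these
singularities is to decide which groups $G$ occur, and how they can act on the tangent
space $V$ of $A$.

When $k$ has characteristic zero, the action is determined by its \emph{linear part} $V$
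\cite{Cartan}, and the question becomes the spherical space form problem, solved by
Zassenhaus, Vincent and Wolf \cite{Wolf}. The ring $A^G$ is Gorenstein exactly when
$\det V$ is trivial \cite{Watanabe}, which in dimension two leads to Klein's list of
cyclic and binary polyhedral groups.

When $k$ has characteristic $p>0$ and $p$ divides $|G|$, a linear action is never free
outside the origin. One has to produce power series substitutions that satisfy the
relations of $G$, and few constructions are available. Diagonal actions on products of
curves account for the extensions of a cyclic group of order prime to $p$ by a
$p$-group. Artin classified the involutions when $p=n=2$ \cite{Artin75}, and Peskin
studied $\ZZ/p\ZZ$-actions whose linear part is one Jordan block \cite{Peskin}. Artin's
work on rational double points \cite{Artin77} exhibits a few more groups in small
characteristic, such as $\SL_2(\FF_3)$ when $p=3$. Liedtke, Martin and Matsumoto have
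since treated linearly reductive group schemes, restricted the connected group schemes
that can act, and studied the quotient presentations of rational double points
\cite{LMM1,LMM2}. To our knowledge, the finite groups that admit an action ramified
precisely at the origin have not been determined, even for $n=2$.

This article grew out of the work of Lorenzini and Schr\"oer \cite{LS} on
\emph{moderately ramified} actions of $\ZZ/p\ZZ$. These actions are defined there by five
axioms, and shown to have the normal form
$$
u_i\longmapsto u_i+a_i(x_1,\dots,x_n),\qquad x_i=u_i^p-a_i^{p-1}u_i .
$$
We observe in \ref{moderate} that they are the zero schemes of equivariant maps between
two linear representations. That description makes sense for any group and any linear
part, and it turns out to be flexible enough to answer the question above completely.

For a subgroup $H\subseteq G$, let $\Tr_H:=\sum_{h\in H}h$ in the group algebra. Our main
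result, Theorem \ref{classification}, is that \emph{a representation $V$ of $G$ over $k$
is the linear part of an action ramified precisely at the origin if and only if}
$$
\Tr_H\cdot V=0\quad\text{\emph{for every subgroup }}H\neq 1,
$$
\emph{and that this holds both for rings of characteristic $p$ and for rings of mixed
characteristic.} In characteristic zero the displayed condition says that no element
other than $1$ fixes a non-zero vector. Written in this form, the classical criterion is
thus valid in every characteristic. More generally, we prove in Theorem
\ref{main} that among all actions on $k[[u_1,\dots,u_n]]$ with linear part $V$, the least
dimension of the ramification locus is the largest rank of an operator $\Tr_H$ on $V$,
$H\neq 1$.

The actions that we construct also obey Watanabe's criterion: if they are unramified in
codimension one, then $A^G$ is quasi-Gorenstein exactly when $\det V$ is trivial
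(\ref{canonical}). For moderately ramified actions this was proved in \cite{LS} by means
of skew group rings. We deduce in \ref{klein} the analogue of Klein's list. For $p$ odd,
\emph{a finite group $G$ has an action on $k[[u,v]]$ ramified precisely at the origin and
with Gorenstein ring of invariants if and only if $G$ is an extension of a finite
subgroup of $\SL_2(k)$ by a $p$-group.} In particular, $\SL_2(\FF_q)$ occurs for every
power $q$ of $p$.

The passage to mixed characteristic applies to all actions ramified precisely at the
origin. We show in Theorem \ref{approximation} that each of them is, to any given order,
the truncation of an action in mixed characteristic. In dimension one this is part of
the theory of close local fields of Krasner and Deligne \cite{Deligne}. Lorenzini asked
whether wild quotient surface singularities have the same resolution graphs in equal and
in mixed characteristic (\cite{Lorenzini}; see also \cite{IS}). Explicit families of
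graphs are computed in \cite{IS,LS2} on one side and in \cite{OW} on the other. We obtain
one of the two inclusions, for all groups (\ref{graphs}).

Two problems are left aside. We do not classify the actions with a given linear part up
to conjugacy, as Artin did for involutions, and we do not treat non-reduced group
schemes.

\medskip
The sections are arranged as follows. Section \ref{traces} relates the operators
$\Tr_H$ to fixed schemes and to group cohomology. Complete intersection actions are
introduced in Section \ref{ci actions}. We compute the ramification locus of a general
one in Section \ref{general}, and the canonical class of the quotient in Section
\ref{canonical section}. Section \ref{mixed} contains the approximation theorem, which is
applied to resolutions in Section \ref{resolutions}. The classification of the groups is
drawn up in Section \ref{groups}.

\section{Traces and fixed schemes}
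\label{traces}

Throughout this article, $k$ is an algebraically closed field of characteristic $p>0$,
and $G$ is a non-trivial finite group. Representations are finite-dimensional over $k$.
Let $A$ be a complete regular local noetherian ring of dimension $n\geq 1$, with maximal
ideal $\maxid_A$ and residue field $k$. Its characteristic is either $p$, in which case
$A\cong k[[u_1,\dots,u_n]]$, or zero, in which case we say that $A$ has \emph{mixed
characteristic}.

\begin{emp}
By an \emph{action} of $G$ on $A$ we mean an action by ring automorphisms that induce the
identity on $k$. Its \emph{linear part} is the representation
$V:=(\maxid_A/\maxid_A^2)^\vee$, which need not be faithful. For a subgroup $H$, let
$I_H\subset A$ be the ideal generated by all $h(a)-a$ with $h\in H$ and $a\in A$, and let
$\Fix(H):=\Spec A/I_H$. The \emph{ramification locus} $\Ram(A)$ is the union of the closed
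sets $\Fix(H)$, where $H$ runs through the subgroups of prime order. The morphism
$\Spec A\to\Spec A^G$ is finite, and \'etale outside $\Ram(A)$. The action is
\emph{ramified precisely at the origin} if $\dim\Ram(A)=0$.

For any representation $V$, we set
$$
r(V):=\max_{H\neq 1}\ \rank(\Tr_H\colon V\to V).
$$
If $H\subseteq S$, then $\Tr_S$ is a multiple of $\Tr_H$, so it is enough to consider
subgroups $H=\langle\sigma\rangle$ of prime order. If $|H|\neq p$, the rank of $\Tr_H$ is
$\dim V^H$. If $|H|=p$, then $\Tr_H=(\sigma-1)^{p-1}$, and its rank is the number of
Jordan blocks of $\sigma$ of size $p$.
\end{emp}

\begin{lemma}
\label{generators}
Let $H=\langle\sigma\rangle$, and suppose that $u_1,\dots,u_s$ generate $\maxid_A$. Then
$I_H$ is generated by the elements $\sigma(u_i)-u_i$.
\end{lemma}

\proof
Let $J\subseteq I_H$ be the ideal that they generate. Since $k$ is perfect, $A\to k$ has a
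unique multiplicative section $c\mapsto[c]$, and by uniqueness $\sigma$ fixes each $[c]$.
Every $a\in A$ is the sum of a convergent series $\sum[c_\alpha]u^\alpha$. As
$\sigma(u^\alpha)-u^\alpha\in J$ and $J$ is closed, we get $\sigma(a)-a\in J$. It follows
that $\sigma^i(a)-a\in J$ for all $i$.
\qed

\medskip
The argument for our next proposition is the one used in \cite[Section 3]{LS} to exclude
invariant parameters.

\begin{proposition}
\label{lower bound}
Every action with linear part $V$ satisfies $\dim\Ram(A)\geq r(V)$.
\end{proposition}

\proof
Choose $H$ of prime order such that $\Tr_H$ has rank $r:=r(V)$ on $V$. It has the same
rank on the dual space $\maxid_A/\maxid_A^2$. Hence $A$ has a regular system of
parameters $u_1,\dots,u_n$ in which $u_1,\dots,u_r$ belong to $\Tr_H(\maxid_A)$, and so
are $H$-invariant. By Lemma \ref{generators}, the ideal $I_H\subseteq\maxid_A$ has $n-r$
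generators. Therefore $\dim\Fix(H)\geq r$.
\qed

\medskip
The sharpness of this bound will rest on the following inequality.

\begin{proposition}
\label{cohomology}
For every subgroup $S\neq 1$ of $G$, we have
$$
\dim H^0(S,V)-\dim H^1(S,V)\leq r(V).
$$
\end{proposition}

\proof
Write $h^i:=\dim H^i(S,V)$. If $S$ has a subgroup $H$ of prime order different from $p$,
then $h^0\leq\dim V^H\leq r(V)$. We may thus assume that $S$ is a $p$-group, and that
$h^0>h^1$.

The injective hull of a $k[S]$-module $M$ is then free of rank $\dim M^S$. Let $E^0$ be
the injective hull of $V$, and $E^1$ that of $E^0/V$. Since $V^S=(E^0)^S$ and
$H^1(S,E^0)=0$, we have $(E^0/V)^S\cong H^1(S,V)$. So $V$ is the kernel of a map
$E^0\to E^1$ between free $k[S]$-modules of ranks $h^0$ and $h^1$.

Restrict this map to a subgroup $H\subseteq S$ of order $p$ and index $d$. It is given by a
matrix with $dh^1$ rows and $dh^0$ columns over $k[H]\cong k[T]/(T^p)$. Such a matrix has
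a Smith normal form, in which at least $d(h^0-h^1)$ columns vanish. Hence $V$ contains a
free $k[H]$-module of rank $d(h^0-h^1)$, and the rank of $\Tr_H$ on $V$ is at least
$h^0-h^1$.
\qed

\section{Complete intersection actions}
\label{ci actions}

Let $V$ be a representation of $G$ of dimension $n\geq 1$, and let $P$ be its injective
hull as a $k[G]$-module. We obtain an exact sequence of representations
$$
0\lra V\lra P\stackrel{q}{\lra}W\lra 0.
$$
Let $B$ be the completed symmetric algebra on $P^\vee$, that is, the ring of formal
functions at the origin of the affine space $P$. The group $G$ acts linearly on $B$.

\begin{definition}
\label{definition ci}
An \emph{equivariant perturbation of $q$} is an equivariant formal map $F\colon P\to W$
with $F(0)=0$ and linear term $q$. In other words, it is a $k[G]$-linear map
$F^*\colon W^\vee\to\maxid_B$ congruent to $q^*$ modulo $\maxid_B^2$. We call the induced
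action of $G$ on
$$
A_F:=B/(F^*W^\vee)B
$$
a \emph{complete intersection action}.
\end{definition}

Since $q^*$ is injective, the ring $A_F$ is regular of dimension $n$, and the linear part
of the action is $\ker(q)=V$. When $F=q$ we recover the linear action. When $F^*$ is
congruent to $q^*$ modulo $\maxid_B^N$, the action on $A_F/\maxid_{A_F}^N$ is isomorphic
to the truncation of the linear one. The perturbations form an affine space, so no
equation has to be solved in order to write them down.

Let us identify these actions in the case studied in \cite{LS}.

\begin{proposition}
\label{moderate}
Let $G=\langle\sigma\rangle$ have order $p$, and let $V$ be the trivial representation of
dimension $n\geq 2$. Up to isomorphism, the complete intersection actions with linear
part $V$ are the actions $v_i\mapsto v_i+a_i$, $y_i\mapsto y_i$, on the rings
$$
k[[y_1,\dots,y_n]][v_1,\dots,v_n]/(v_i^p-a_i^{p-1}v_i-y_i)_{1\leq i\leq n},
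$$
where $a_1,\dots,a_n\in k[[y_1,\dots,y_n]]$ are non-units. Those that are ramified
precisely at the origin are exactly the moderately ramified actions.
\end{proposition}

\proof
Put $\Delta:=\sigma-1$. Here $P=k[G]^n$, and $B$ is the power series ring in the $np$
variables $\sigma^ju_i$. The submodule $W^\vee=\Delta P^\vee$ is generated by the elements
$\Delta u_i$, subject only to the relations $\Tr_G(\Delta u_i)=0$. A perturbation is
therefore a family $f_1,\dots,f_n\in B$ with $\Tr_G(f_i)=0$ and
$f_i\equiv\Delta u_i\bmod\maxid_B^2$.

We claim that there are elements $v_i\equiv u_i\bmod\maxid_B^2$ and power series $a_i$
without constant term such that
$$
f_i=\Delta v_i-a_i(y_1,\dots,y_n),\qquad\text{where } y_l:=\prod_{j=0}^{p-1}\sigma^jv_l.
$$
Let $x_l:=\prod_j\sigma^ju_l$. The group $G$ permutes the monomials of $B$, and the fixed
ones are the monomials in $x_1,\dots,x_n$. So any element of $\maxid_B^d$ with trace zero
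has the form $\Delta h-b(x)$, with $h$ and $b(x)$ in $\maxid_B^d$. Suppose that we have
found $v_i$ and $a_i$ for which the errors $f_i-\Delta v_i+a_i(y)$ lie in $\maxid_B^d$.
For $d=2$ we can take $v_i=u_i$ and $a_i=0$. The errors have trace zero, so we may write
them as $\Delta h_i-b_i(x)$ as above. Replace $v_i$ by $v_i+h_i$ and $a_i$ by $a_i+b_i$,
and denote the new norms by $y'$. The new errors are
$$
\bigl(b_i(y')-b_i(x)\bigr)+\bigl(a_i(y')-a_i(y)\bigr).
$$
They lie in $\maxid_B^{d+1}$, because $y'\equiv x\bmod\maxid_B^{p+1}$ and
$y'\equiv y\bmod\maxid_B^{d+p-1}$. The process converges, which proves the claim.

In $A_F$ we now have $\sigma(v_i)=v_i+a_i(y)$ with $a_i(y)$ invariant, and consequently
$y_i=v_i^p-a_i^{p-1}v_i$. Since the $v_i$ generate the maximal ideal of $A_F$, the ring in
the statement maps onto $A_F$. Both rings are regular of dimension $n$, so this map is an
isomorphism. Every choice of $a_1,\dots,a_n$ arises, from $f_i:=\Delta u_i-a_i(x)$.

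Finally, $I_G=(a_1,\dots,a_n)$. The action is thus ramified precisely at the origin if and
only if the $a_i$ form a system of parameters. By the structure theorem of
\cite[Section 6]{LS} and its converse, the actions of this form are exactly the
moderately ramified ones.
\qed

\begin{example}
Keep $G=\langle\sigma\rangle$ of order $p$, and let $V$ be a single Jordan block of size
$n<p$. Then $P=k[G]$, the ring $B$ has variables $\sigma^ju$, and $W^\vee$ is generated by
$\Delta^nu$, with annihilator $(\Delta^{p-n})$. With $x:=\prod_j\sigma^ju$ and any
$m\geq 1$, the rule $\Delta^nu\mapsto\Delta^nu-x^m$ is an equivariant perturbation. We find
$I_G=(\Delta u,\dots,\Delta^{n-1}u,x^m)$ in $A_F$, and $x\equiv u^p\bmod I_G$. So this
action is ramified precisely at the origin.
\end{example}

\section{The ramification locus of a general perturbation}
\label{general}

We keep the notation of Section \ref{ci actions}. The main result of this section is that
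the bound in Proposition \ref{lower bound} is always attained.

\begin{theorem}
\label{main}
Let $V$ be any representation of $G$ of dimension $n\geq 1$. Then $r(V)$ is the least
dimension of the ramification locus of an action on $k[[u_1,\dots,u_n]]$ with linear part
$V$. For every $N\geq 2$, this minimum is attained by a complete intersection action $A_F$
such that $F$ is a polynomial map and $F-q$ vanishes to order at least $N$ at the origin.
\end{theorem}

The proof is given in \ref{proof main}. Cutting a representation by general invariant
equations is an idea of Godeaux and Serre \cite{Serre}, and the interpolation in our next
lemma is familiar from equivariant transversality (see \cite{FO}). What is special to
characteristic $p$ is that the fixed space $W^S$ of a subgroup $S$ can be larger than
$P^S/V^S$. The fixed points of $S$ then have to satisfy additional equations.

Fix $N\geq 2$. For $x\in P$, let $G_x$ denote its stabilizer. For each subgroup $S$, the
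set
$$
P_S:=\{x\in P\mid x\neq 0\text{ and }G_x=S\}
$$
is open in the vector space $P^S$. An equivariant map $P\to W$ sends $P_S$ into $W^S$.

\begin{lemma}
\label{interpolation}
There is a finite-dimensional vector space $\Lambda$ of equivariant polynomial maps
$P\to W$, all vanishing to order at least $N$ at the origin, such that the evaluation map
$\Lambda\to W^{G_x}$ is surjective for every $x\neq 0$.
\end{lemma}

\proof
Let $x\in P_S$ and $w\in W^S$. Choose a polynomial $\theta_0$ on $P$ that vanishes to order
at least $N$ at the origin, takes the value $1$ at $x$, and vanishes at the other points
of the orbit of $x$. Then $\theta:=\prod_{s\in S}s(\theta_0)$ is $S$-invariant and has the
same three properties. The map
$$
y\longmapsto\sum_{g\in G/S}\theta(g^{-1}y)\,gw
$$
is well defined and equivariant, and it sends $x$ to $w$. Letting $w$ run through a basis
of $W^S$, we obtain a finite-dimensional space of maps for which evaluation is surjective
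at $x$, and hence on an open neighborhood of $x$ in $P_S$. Finitely many such
neighborhoods cover each $P_S$. We take for $\Lambda$ the sum of the corresponding spaces.
\qed

\begin{emp}
\label{proof main}
\emph{Proof of Theorem \ref{main}.}
Let $S\neq 1$ be a subgroup with $P_S\neq\emptyset$, and consider
$$
Z_S:=\{(x,\lambda)\in P_S\times\Lambda\mid q(x)+\lambda(x)=0\}.
$$
By Lemma \ref{interpolation}, each fiber of $Z_S\to P_S$ is an affine space of dimension
$\dim\Lambda-\dim W^S$. Thus $\dim Z_S=\dim\Lambda+\dim P^S-\dim W^S$.

The module $P$ remains injective over $k[S]$, so that we have an exact sequence
$$
0\lra V^S\lra P^S\lra W^S\lra H^1(S,V)\lra 0.
$$
Proposition \ref{cohomology} now gives $\dim P^S-\dim W^S\leq r(V)$. It follows that the
fibers of $Z_S\to\Lambda$ over some dense open subset of $\Lambda$ are empty or of
dimension at most $r(V)$.

Choose $\lambda$ in the intersection of these finitely many open subsets. Let
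$F:=q+\lambda$, and let $X\subseteq P$ be the zero scheme of $F$. For a subgroup $H$ of
prime order, $X\cap P^H$ is the union of the origin and of the sets $X\cap P_S$ with
$S\supseteq H$. Hence $\dim(X\cap P^H)\leq r(V)$. The ring $A_F$ is the completed local
ring of $X$ at the origin, and by Lemma \ref{generators} the ring $A_F/I_H$ is the
completed local ring of $X\cap P^H$. Therefore $\dim\Ram(A_F)\leq r(V)$. Proposition
\ref{lower bound} gives the reverse inequality, for every action with linear part $V$.
\qed
\end{emp}

A transvection has a fixed hyperplane, but it need not produce a fixed divisor once
higher-order terms are allowed:

\begin{corollary}
\label{small}
Suppose that $n\geq 2$ and $(p,n)\neq(2,2)$. A representation $V$ of dimension $n$ is the
linear part of an action on $k[[u_1,\dots,u_n]]$ that is unramified in codimension one if
and only if no element of prime order different from $p$ fixes a hyperplane of $V$
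pointwise.
\end{corollary}

\proof
By Theorem \ref{main}, the condition is $r(V)\leq n-2$. When $|H|=p$, the rank of $\Tr_H$
is at most $\lfloor n/p\rfloor$, which is at most $n-2$ under our hypothesis.
\qed

\section{The canonical class}
\label{canonical section}

Let $R$ be a complete normal local noetherian domain of dimension $n$, containing its
residue field $k$. Write $\Omega_R$ for its module of continuous differentials over $k$.
We use the standard fact that the canonical module $K_R$ is the reflexive hull of
$\bigwedge^n\Omega_R$. (Choose a generically \'etale Noether normalization of $R$; the
K\"ahler and Dedekind differents then agree at the primes of height one
\cite[Section 10]{Kunz}.) The ring $R$ is called \emph{quasi-Gorenstein} if
$K_R\cong R$. When $n=2$, this is the same as being Gorenstein.

\begin{theorem}
\label{canonical}
Let $G$ act on $A=k[[u_1,\dots,u_n]]$ with linear part $V$, and assume that
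$\dim\Ram(A)\leq n-2$.
\begin{enumerate}[\rm (i)]
\item If $A^G$ is quasi-Gorenstein, then the character $\det V$ is trivial.
\item If the action is a complete intersection action, then
$K_{A^G}\cong(\det V^\vee\otimes_kA)^G$. In this case $A^G$ is quasi-Gorenstein if and
only if $\det V$ is trivial.
\end{enumerate}
\end{theorem}

\proof
Let $\omega_A:=\bigwedge^n\Omega_A$. Outside a closed subset of codimension at least two,
$\Spec A\to\Spec A^G$ is an \'etale $G$-torsor, along which differential forms descend.
Since both $K_{A^G}$ and $\omega_A^G$ are reflexive, we get $K_{A^G}=\omega_A^G$, and the
natural map $K_{A^G}\otimes A\to\omega_A$ is bijective in codimension one.

(i) A generator $\eta$ of $K_{A^G}$ generates the free module $\omega_A$ in codimension
one, and hence everywhere. As $\eta$ is invariant, $G$ acts trivially on
$\omega_A\otimes_Ak=\det V^\vee$.

(ii) Let $A=A_F$. The action on $B$ is linear, so $\Omega_B=P^\vee\otimes_kB$ with the
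diagonal action. The conormal sequence reads
$$
0\lra W^\vee\otimes_kA\lra P^\vee\otimes_kA\lra\Omega_A\lra 0,
$$
where the first map sends $w\otimes 1$ to $d(F^*w)$. It is equivariant because $F^*$ is.
Taking determinants, we find an equivariant isomorphism
$\omega_A\cong\det V^\vee\otimes_kA$. If $\det V$ is trivial, its module of invariants is
$A^G$.
\qed

\begin{remark}
Together with Proposition \ref{moderate}, this gives a short proof of the theorem in
\cite[Section 9]{LS} that moderately ramified actions have quasi-Gorenstein rings of
invariants. Some hypothesis is needed in (ii): for $G=\ZZ/p\ZZ$ the character $\det V$ is
always trivial, whereas $A^G$ need not be quasi-Gorenstein (loc.\ cit.).
\end{remark}

\section{Approximation in mixed characteristic}
\label{mixed}

Let $G$ act on $A_0:=k[[u_1,\dots,u_n]]$, and assume that the action is ramified precisely
at the origin. It need not be a complete intersection action. Let $R_0:=A_0^G$.

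\begin{theorem}
\label{approximation}
For every $N\geq 2$, there is a complete regular local ring $A$ of mixed characteristic,
of dimension $n$ and with residue field $k$, together with an action of $G$ ramified
precisely at the origin, having the following property. With $R:=A^G$, there are non-zero
elements $\pi\in\maxid_R$ and $t\in\maxid_{R_0}$ and isomorphisms
$$
A/\pi^NA\cong A_0/t^NA_0\qquad\text{and}\qquad R/\pi^NR\cong R_0/t^NR_0,
$$
the first of which is $G$-equivariant. In particular, the two actions have the same
linear part.
\end{theorem}

The proof is completed in \ref{proof approximation}. We regard $A_0$ as a family over
$k[[t]]$, replace the base by a highly ramified ring of characteristic zero, and then
restore the group law by Newton's method, in the manner of Elkik \cite{Elkik}. The first
step is to choose $t$.

\begin{lemma}
\label{choice of t}
There are a non-zero element $t\in\maxid_{R_0}$ and an integer $c\geq 1$ such that $t^c$
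lies both in the ideal $(\partial t/\partial u_1,\dots,\partial t/\partial u_n)$ of $A_0$
and in the ideal $\Tr_G(A_0)$ of $R_0$.
\end{lemma}

\proof
Let $U$ be the punctured spectrum of $A_0$, and let $g_1,\dots,g_s$ generate
$\maxid_{R_0}$. Since $U\to\Spec R_0$ is \'etale, the forms $dg_j$ generate $\Omega_{A_0}$
on $U$. The equation $\sum T_j\,dg_j=0$ therefore defines a vector subbundle of corank $n$
in $U\times\mathbb{A}^s$. Its generic point is a prime ideal $\idealq$ of height $n$ in
$A_0[T_1,\dots,T_s]$. The prime ideal generated by $\maxid_{A_0}$ also has height $n$ and
differs from $\idealq$, so it does not contain $\idealq$. We can thus find $h\in\idealq$
and $b\in k^s$ such that $h(b)$ is a unit of $A_0$. Then the differential of
$t:=\sum b_jg_j$ has no zero on $U$. So $t\neq 0$, and the partial derivatives of $t$
generate an ideal containing a power of $\maxid_{A_0}$. Moreover, $\Tr_G(A_0)$ contains a
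power of $\maxid_{R_0}$, because the trace is surjective over the \'etale locus.
\qed

\begin{emp}
\label{the ring}
Fix $t$ and $c$ as in the lemma, and let $e>4c$ be an integer. Let
$\OO:=W(k)[\pi]/(\pi^e-p)$, where $W(k)$ is the ring of Witt vectors. Lift $t$ to a power
series $\tilde t\in W(k)[[u_1,\dots,u_n]]$ without constant term, and set
$$
A:=\OO[[u_1,\dots,u_n]]/(\tilde t-\pi).
$$
This ring is regular of dimension $n$, with maximal ideal $(u_1,\dots,u_n)$. We have
$A/\pi^eA=A_0/t^eA_0$, with $\pi$ corresponding to $t$. In particular $\pi\neq 0$ in $A$,
so that $A$ has mixed characteristic, and $G$ acts on the $\OO$-algebra $A/\pi^eA$. The
partial derivatives $\tilde t_i$ of $\tilde t$ generate an ideal of $A$ that contains
$\pi^c$ modulo $\pi^e$, and hence contains $\pi^c$. In the rest of this section,
automorphisms and derivations are $\OO$-linear.
\end{emp}

\begin{lemma}
\label{lifting}
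Let $j>2c$. Every automorphism $\gamma$ of $A/\pi^jA$ agrees modulo $\pi^{j-c}$ with an
automorphism of $A$.
\end{lemma}

\proof
Lift $\gamma(u_i)$ to $v_i\in\maxid_A$. Then $\tilde t(v)=\pi+\pi^jw$ for some $w\in A$.
As $\gamma$ fixes $\pi$, the ideal generated by the $\tilde t_i(v)$ contains $\pi^c$ modulo
$\pi^j$. So we may write $\pi^c=\sum b_i\tilde t_i(v)$. For $z\in A$, Taylor's formula gives
$$
\tilde t(v+\pi^{j-c}zb)=\pi+\pi^j\bigl(w+z+\pi^{j-2c}z^2\varphi(z)\bigr),
$$
where $\varphi$ is a power series over $A$ whose coefficients tend to zero
$\pi$-adically. The map $z\mapsto -w-\pi^{j-2c}z^2\varphi(z)$ is a $\pi$-adic contraction of
$A$. If $z$ is its fixed point, then $u\mapsto v+\pi^{j-c}zb$ defines an endomorphism of
$A$ that agrees with $\gamma$ modulo $\pi^{j-c}$. It is surjective modulo $\pi$, hence
surjective, hence bijective.
\qed

\medskip
Call a map $s\colon G\to\Aut(A)$ a \emph{$j$-action} if $s(g)s(h)\equiv s(gh)\bmod\pi^j$
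for all $g,h\in G$, and if there is $\theta\in A$ such that $\sum_gs(g)(\theta)$ is $\pi^c$
times a unit.

\begin{lemma}
\label{newton}
Let $j>3c$. Every $j$-action agrees modulo $\pi^{j-c}$ with a $(2j-3c)$-action.
\end{lemma}

\proof
Let $s$ be a $j$-action, and put $l:=j-c$. For $i\leq j$, the group $G$ acts on
$A/\pi^iA$ through $s$, and by conjugation on $D_i:=\Der(A/\pi^iA)$. The map
$\delta\mapsto\id+\pi^i\delta$ identifies $D_i$ with the kernel of
$\Aut(A/\pi^{2i}A)\to\Aut(A/\pi^iA)$, compatibly with conjugation. Thus
$$
s(g)s(h)s(gh)^{-1}\equiv\id+\pi^j\zeta(g,h)\mod\pi^{2j}
$$
for a $2$-cocycle $\zeta$ with values in $D_j$. We keep the notation $\zeta$ for its image
in $D_l$.

Write $\sum_gs(g)(\theta)=\pi^c\epsilon$. This sum is invariant modulo $\pi^j$, so the unit
$\epsilon$ is invariant modulo $\pi^l$. Hence $\pi^c$ is the trace of
$\epsilon^{-1}\theta$ in $A/\pi^lA$. Multiplication by $\pi^c$ on $D_l$ is then the sum of
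the $G$-conjugates of an additive endomorphism, and such a map induces zero on
$H^2(G,D_l)$. So there are $\beta_g\in D_l$ with
$$
\pi^c\zeta(g,h)=\beta_g+g(\beta_h)-\beta_{gh}.
$$
Let $\gamma_g:=\id-\pi^l\beta_g\in\Aut(A/\pi^{2l}A)$. Since $\pi^j\zeta=\pi^l(\pi^c\zeta)$,
the last formula says that $g\mapsto\gamma_gs(g)$ is a homomorphism to
$\Aut(A/\pi^{2l}A)$. By Lemma \ref{lifting}, there are automorphisms $\tilde\gamma_g$ of
$A$ that agree with $\gamma_g$ modulo $\pi^{2l-c}=\pi^{2j-3c}$. The map
$s'(g):=\tilde\gamma_gs(g)$ is multiplicative modulo $\pi^{2j-3c}$, and agrees with $s$
modulo $\pi^l$. As $l>c$, the sum $\sum_gs'(g)(\theta)$ is still $\pi^c$ times a unit.
\qed

\begin{emp}
\label{proof approximation}
\emph{Proof of Theorem \ref{approximation}.}
Apply Lemma \ref{lifting} to each element of $G$ acting on $A/\pi^eA$. Since
$t^c\in\Tr_G(A_0)$, we obtain an $(e-c)$-action. We have $e-c>3c$, and each application of
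Lemma \ref{newton} doubles the number $j-3c$. The resulting sequence of maps converges to
an action of $G$ on $A$. With $m:=e-2c$, the isomorphism $A/\pi^mA\cong A_0/t^mA_0$ is
equivariant for this action. Moreover $\pi^c=\Tr_G(\theta)$ for some $\theta\in A$,
because $\Tr_G(A)$ is an ideal of $R$ that contains $\pi^c$ times a unit.

Choose $d$ such that $\maxid_{A_0}^d$ is contained in the fixed ideal in $A_0$ of every
subgroup of prime order, and take $e$ so large that $m>d$ and $m\geq N+c$. For such a
subgroup $H$, we then have in $A$
$$
\maxid_A^d\subseteq I_H+\pi^mA\subseteq I_H+\maxid_A^{d+1}.
$$
By Nakayama's Lemma $\maxid_A^d\subseteq I_H$, so the action on $A$ is ramified precisely
at the origin.

It remains to compare the rings of invariants. The map $R/\pi^NR\to A/\pi^NA$ is
injective, since $\pi$ is invariant and $A$ is a domain. We claim that its image is the
image of $(A/\pi^mA)^G$. Indeed, if $a\in A$ is invariant modulo $\pi^m$, then
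$\Tr_G(\theta a)\equiv\pi^ca\bmod\pi^m$. So $\pi^{-c}\Tr_G(\theta a)$ is an element of $R$
congruent to $a$ modulo $\pi^{m-c}$. The same argument applies to $R_0$ and $t$. Thus
$R/\pi^NR$ and $R_0/t^NR_0$ are identified with the same subring of
$A/\pi^NA\cong A_0/t^NA_0$.
\qed
\end{emp}

\section{Resolution graphs}
\label{resolutions}

An isolated singularity is determined by a sufficiently high truncation (see
\cite{Hironaka}). We need a form of this principle for resolutions that allows the
characteristic to change.

\begin{proposition}
\label{determinacy}
Let $R_0$ be a complete normal local noetherian domain of dimension $n$. Suppose that the
blow-up $Y_0$ of some $\maxid_{R_0}$-primary ideal is regular, and let $N\geq 2$. Then there
is an integer $M$ with the following property. If $R$ is a complete local noetherian
domain of dimension $n$ with $R/\maxid_R^M\cong R_0/\maxid_{R_0}^M$, then $R$ has an
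$\maxid_R$-primary ideal whose blow-up $Y$ is regular, and
$$
Y\otimes R/\maxid_R^N\cong Y_0\otimes R_0/\maxid_{R_0}^N.
$$
\end{proposition}

\proof
Let $J_0=(f_0,\dots,f_r)$ be the ideal blown up, and let $\maxid_{R_0}^b\subseteq J_0$. The
subscheme $Y_0\subseteq\PP^r_{R_0}$ is defined by finitely many forms $g_j$ with
$g_j(f_0,\dots,f_r)=0$. Let $d_j$ be their degrees, choose $d\geq 1$ with $d\geq d_j$ for
all $j$, and put $M:=N+bd$.

Transport the $f_i$ and the $g_j$ to $R/\maxid_R^M$, and lift them to $R$ as $\tilde f_i$
and $\tilde g_j$. By Nakayama's Lemma, the ideal $J:=(\tilde f_0,\dots,\tilde f_r)$ contains
$\maxid_R^b$. Hence $\tilde g_j(\tilde f)\in\maxid_R^M\subseteq\maxid_R^NJ^{d_j}$. After
changing the coefficients of $\tilde g_j$ by elements of $\maxid_R^N$, we may therefore
assume that $\tilde g_j(\tilde f)=0$. The subscheme $Y'\subseteq\PP^r_R$ defined by the
$\tilde g_j$ then contains the blow-up $Y$ of $J$, and
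$Y'\otimes R/\maxid_R^N\cong Y_0\otimes R_0/\maxid_{R_0}^N$.

Let $y$ be a closed point of $Y$. Since $N\geq 2$, the local ring of $Y'$ at $y$ has the
same embedding dimension as the corresponding local ring of $Y_0$, which is at most $n$.
It maps onto the local ring of $Y$ at $y$, which has dimension $n$ by the dimension
formula. So the two local rings are regular and equal. It follows that $Y$ is regular,
and that it is open and closed in $Y'$. The closed fiber of $Y'$ is that of $Y_0$, which
is connected because $R_0$ is normal. As $Y'$ is proper over $R$, it is connected, and
$Y=Y'$.
\qed

\begin{theorem}
\label{graphs}
Let $G$ act on $A_0=k[[u,v]]$, the action being ramified precisely at the origin. Then $G$
has an action ramified precisely at the origin on a two-dimensional complete regular local
ring $A$ of mixed characteristic, with the same linear part, such that the minimal
resolutions of $\Spec A^G$ and $\Spec A_0^G$ have isomorphic exceptional divisors and the
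same intersection matrix. The same is true for the minimal resolutions with strict normal
crossings.
\end{theorem}

\proof
Let $Y_0$ be either of these resolutions of $R_0=A_0^G$. It is the blow-up of an
$\maxid_{R_0}$-primary ideal, because it carries an ample divisor supported on the
exceptional curves \cite{Lipman}. Let $M$ be given by Proposition \ref{determinacy} for
$N=2$. Theorem \ref{approximation} provides a ring $A$ such that $R=A^G$ satisfies
$R/\maxid_R^M\cong R_0/\maxid_{R_0}^M$. We obtain a resolution $Y$ of $R$ with
$Y\otimes R/\maxid_R^2\cong Y_0\otimes R_0/\maxid_{R_0}^2$.

This isomorphism matches the exceptional curves and their schematic intersections. The
ideal sheaf $\mathcal I$ of an exceptional curve on $Y$ contains $\maxid_R\OO_Y$, so that
$\mathcal I/\mathcal I^2$ is determined by $Y\otimes R/\maxid_R^2$. The
self-intersection numbers thus agree as well. Minimality and the normal crossings
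property can be read off from these data.
\qed

\section{The groups that occur}
\label{groups}

We now combine the results of the previous sections.

\begin{theorem}
\label{classification}
Let $V$ be a representation of $G$ over $k$, of dimension $n\geq 1$. The following are
equivalent:
\begin{enumerate}[\rm (i)]
\item $\Tr_H\cdot V=0$ for every subgroup $H\neq 1$.
\item No element of prime order different from $p$ has the eigenvalue $1$ on $V$, and no
element of order $p$ has a Jordan block of size $p$.
\item $V$ is the linear part of an action on $k[[u_1,\dots,u_n]]$ that is ramified
precisely at the origin.
\item $V$ is the linear part of an action ramified precisely at the origin on a complete
regular local ring of mixed characteristic.
\end{enumerate}
When these conditions hold and $n\geq 2$, the action in {\rm (iii)} can be chosen with
quasi-Gorenstein ring of invariants if and only if $\det V$ is trivial.
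\end{theorem}

\proof
Both (i) and (ii) say that $r(V)=0$. This implies (iii) by Theorem \ref{main}, and (iii)
implies (iv) by Theorem \ref{approximation}. Proposition \ref{lower bound} shows that (iv)
implies $r(V)=0$. Since Theorem \ref{main} produces a complete intersection action, the
last assertion follows from Theorem \ref{canonical}.
\qed

\medskip
Let $\overline{k[G]}$ be the quotient of $k[G]$ by the two-sided ideal generated by the
elements $\Tr_H$ with $H\neq 1$. It vanishes exactly when there is an identity
$1=\sum a_i\Tr_{H_i}b_i$ in $\FF_p[G]$ with all $H_i\neq 1$. Such identities are called
\emph{norm relations} over $\FF_p$ in \cite{BFHP}, where norm relations are used to
compute class groups.

\begin{corollary}
\label{all groups}
In equal characteristic, and likewise in mixed characteristic, the group $G$ has an action
ramified precisely at the origin in dimension $n$ if and only if $n$ is a sum of
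dimensions of simple $\overline{k[G]}$-modules, repetitions being allowed. It has such an
action in some dimension if and only if it has no norm relation over $\FF_p$.
\end{corollary}

\proof
The representations that satisfy \ref{classification} (i) are the modules over
$\overline{k[G]}$.
\qed

\medskip
In dimension two the answer can be made explicit.

\begin{corollary}
\label{klein}
Consider the actions of $G$ on $k[[u,v]]$ that are ramified precisely at the origin.
\begin{enumerate}[\rm (a)]
\item Such an action exists if and only if there is a homomorphism $G\to\GL_2(k)$ under
which no element of prime order different from $p$ has the eigenvalue $1$, and whose
kernel contains all involutions of $G$ in case $p=2$.
\item Such an action with Gorenstein ring of invariants exists if and only if $G$ has a
normal $p$-subgroup $Q$ such that $G/Q$ embeds in $\SL_2(k)$, and such that $Q$ contains all
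involutions of $G$ in case $p=2$.
\end{enumerate}
The groups in {\rm (b)} also act in dimension two in mixed characteristic, with
ramification precisely at the origin and Gorenstein ring of invariants.
\end{corollary}

\proof
In dimension two, an element of order $p$ has a Jordan block of size $p$ exactly when
$p=2$ and it acts non-trivially. This gives (a). The kernel of a homomorphism as in (a) has
no element of prime order different from $p$, so it is a $p$-group. Conversely, an element
of $\SL_2(k)$ of prime order different from $p$ does not have the eigenvalue $1$. So (b)
follows from the last assertion of Theorem \ref{classification}. Finally, in Theorem
\ref{approximation} we have $R/\pi^NR\cong R_0/t^NR_0$, and hence $R$ is Gorenstein when
$R_0$ is.
\qed

\begin{example}
Let $p$ be odd, and let $q$ be any power of $p$. Then $\SL_2(\FF_q)$ acts on $k[[u,v]]$,
freely outside the origin, with its natural representation as linear part and with
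Gorenstein quotient. By purity of the branch locus, the punctured spectrum of $k[[u,v]]$
is simply connected. We obtain in each odd characteristic infinitely many perfect groups
as local fundamental groups of Gorenstein surface singularities with regular universal
cover. Over the complex numbers, the only non-trivial one is $\SL_2(\FF_5)$.
\end{example}

\begin{example}
Let $p=2$. The group $\SL_2(\FF_2)=S_3$ has no action ramified precisely at the origin, in
any dimension. Indeed, its involutions would act trivially on $V$, and then so would its
elements of order $3$. On the other hand, the non-abelian group
$\ZZ/3\ZZ\rtimes\ZZ/4\ZZ$ has a unique involution, with quotient $S_3$, and so satisfies
\ref{klein} (b). This is the group of order $12$ that Artin found for the rational double
point $E_8^4$ \cite{Artin77}.
\end{example}

\begin{remark}
When $n<p$, the condition on elements of order $p$ in \ref{classification} (ii) is empty.
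The finite linear groups that satisfy the remaining condition are called
$p'$-semiregular, and their structure is determined in \cite{FLT}.
\end{remark}

\end{document}
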